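\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{cl}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{smallproof}{\begin{proof}\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}
\newcommand{\fC}{\mathfrak{C}}

\begin{document}

\title{\textbf{Kempe Chains, Bipartite Graphs,\\ and Rooted Clique Minors}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\setlength{\parindent}{0em}
\setlength{\parskip}{1.5ex}
\noindent
Following Kriesell and Mohr, a graph $K$ has \emph{property (*)} if differently colored vertices of a properly colored graph root a $K$-minor whenever they are joined by Kempe chains in the pattern of $K$. It was known that $K_4$ has this property and that $K_7$ does not. We prove that a $3$-connected graph on at least eight vertices has property (*) if and only if it is bipartite.

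We also determine asymptotically how large a clique minor is forced by $k$ differently colored vertices which are pairwise joined by Kempe chains. Any $\lfloor k/2\rfloor+1$ of them root a clique minor, and the factor $1/2$ is best possible, even for unrooted minors. Finally, we deduce from a recent theorem of Dvo\v{r}\'ak that if any two classes of a $5$-coloring induce a connected graph, then any five vertices root a $K_5$-minor. This answers a question of Kriesell for five colors. Kriesell and Mohr had proved it for connected transversals.
\end{abstract}

\section{Introduction}

Hadwiger's Conjecture~\cite{Hadwiger} asks for a clique minor of order $k$ in every graph of chromatic number $k$, and it is a theorem for $k\le 6$~\cite{RST}. Recoloring arguments in this area naturally produce two-colored paths between prescribed vertices. Such paths may intersect heavily, and one needs to know when they can be turned into a minor. Kriesell and Mohr~\cite{KM} studied this problem systematically. Their results have since been applied to the coloring of graphs with an excluded minor~\cite{NT} and to the connectivity of contraction-critical graphs~\cite{Yu}.

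The two main conclusions of~\cite{KM} are a negative one for seven colors and a positive one, under an extra hypothesis, for five colors. In this paper we strengthen both. We first fix the terminology, which follows~\cite{KM}.

\subsection*{Notation}

Graphs are finite and simple unless they are called multigraphs, and $K_S$ is the complete graph on the set $S$. A \emph{coloring} $\fC$ of $G$ is a partition of $V(G)$ into anticliques, called \emph{classes}, and $|\fC|$ is its \emph{order}. A \emph{transversal} of $\fC$ consists of one vertex from each class. A \emph{Kempe chain} is a component of the subgraph induced by two classes. For a transversal $T$, the \emph{routing graph} $H(G,\fC,T)$ has vertex set $T$, and two of its vertices are adjacent if some Kempe chain contains both.

An \emph{$H$-certificate} in $G$ is a family $(V_t)_{t\in V(H)}$ of disjoint, nonempty, connected vertex sets, called \emph{bags}, such that $G$ has an edge between $V_s$ and $V_t$ whenever $st\in E(H)$. It is \emph{rooted} if $t\in V_t$ for all $t$, and then $H$ is a \emph{rooted minor} of $G$. A rooted minor of a rooted minor of $G$ is again a rooted minor of $G$.

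\subsection*{Property (*)}

\begin{definition}[\cite{KM}]
A graph $K$ has \emph{property (*)} if the following holds for every graph $G$, every coloring $\fC$ of $G$, and every transversal $T$ of $\fC$: each spanning subgraph of $H(G,\fC,T)$ isomorphic to $K$ is a rooted minor of $G$.
\end{definition}

K\"undgen, Pelsmajer, and Ramamurthi~\cite{KPR} had considered the same graphs under the name \emph{contractible}. Property (*) passes to subgraphs~\cite[Theorem~1]{KM}, and it holds for all graphs on at most four vertices~\cite[Theorem~4]{KM}; both facts are also in~\cite{KPR}. It is further known for graphs with at most one cycle~\cite{KM,KPR}, for graphs with five vertices and at most six edges~\cite{KM}, and for $K_{1,1,3}$, and it is preserved by attaching pendant edges or triangles~\cite{KPR}. The only $3$-connected graph among these is $K_4$. The cases of $K_{2,4}$ and $K_{3,3}$ were left open in~\cite{KPR}.

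On the negative side, certain theta graphs fail to have property (*), and hence so does $K_7$~\cite{KM,KPR}. The same is true of connected nonbipartite $d$-regular graphs with $d\ge3$ and girth at least $5$~\cite[Theorem~3]{KM}.

\subsection*{Graphs with property (*)}

Our main result, Theorem~\ref{Tmain}, decides all but finitely many $3$-connected graphs:
\begin{quote}
\emph{A $3$-connected graph on at least eight vertices has property (*) if and only if it is bipartite.}
\end{quote}
Sufficiency does not depend on connectivity or order, since every bipartite graph has property (*) (Theorem~\ref{Tbip}). For necessity we show that the known theta obstructions leave just one infinite family of nonbipartite candidates, and we exclude this family by a new construction.

\subsection*{Complete routing graphs}

Since $K_k$ does not have property (*) for $k\ge7$, one may ask which clique minors a complete routing graph on $k$ vertices does force. A construction of B\"ohme, Kostochka, and Thomason~\cite{BKT} (see also~\cite{BHLN}) shows that one cannot expect more than order $\frac23k+o(k)$. We prove that the answer is $\frac12k+o(k)$, both with and without roots (Theorem~\ref{Thalf}).

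\subsection*{Kempe colorings}

In a \emph{Kempe coloring}, any two classes induce a connected graph. The optimal coloring of a uniquely colorable graph is an example. Kriesell~\cite{Kriesell} asked whether every transversal $T$ of a Kempe coloring admits a rooted $K_T$-certificate. This is true for order at most $4$, and false for large orders by~\cite{BKT}. For order $5$ it was proved under the assumption that $G[T]$ is connected~\cite[Corollary~1]{KM}. Theorem~\ref{Tfive} removes this assumption, and even the assumption that $T$ is a transversal. Its proof is a short reduction to a density theorem of Dvo\v{r}\'ak~\cite{Dvorak}, which does the main work.

We do not decide whether $K_5$ or $K_6$ has property (*).

\section{Bipartite routing graphs}
\label{Sbip}

An unrooted statement in the spirit of the next theorem, for bipartite graphs of minimum degree at least $2$, appears in the work of Biswal, Lee, and Rao on flows~\cite{BLR}. We recall the idea of applying matroid union to the bipartite case from unrefereed online notes (by C.~Erginsoy, to the best of our memory). We cannot give a reference for these notes, and we do not claim the idea as ours. The proof below relies on neither source.

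We use the matroid union theorem of Edmonds and Nash-Williams (see~\cite[Chapter~42]{Schrijver}). Given matroids with rank functions $r_a$, $a\in A$, on a finite set $X$, the largest size of a union $\bigcup_{a\in A}F_a$ with $F_a$ independent in the $a$-th matroid is
\begin{equation}\label{Eunion}
\min_{Y\subseteq X}\Big(|X\setminus Y|+\sum_{a\in A}r_a(Y)\Big).
\end{equation}

\begin{theorem}\label{Tbip}
Every bipartite graph has property (*).
\end{theorem}

\begin{proof}
Let $H$ be a spanning subgraph of $H(G,\fC,T)$ with bipartition $T=A\cup B$. We show by induction on $|V(G)|$ that $H$ is a rooted minor of $G$. For $t\in T$ let $C_t$ be the class containing $t$, and for $ab\in E(H)$ fix an $a$,$b$-path $P_{ab}$ in $G[C_a\cup C_b]$. Put
\[
N_A:=\bigcup_{a\in A}(C_a\setminus\{a\}),\qquad N_B:=\bigcup_{b\in B}(C_b\setminus\{b\}).
\]
By symmetry we may assume $|N_A|\le|N_B|$. If $N_B=\emptyset$, then $V(G)=T$ and $H$ is a subgraph of $G$. So let $N_B\ne\emptyset$.

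For $a\in A$ we define a multigraph $M_a$ with vertex set $C_a$ and edge set $N_B$. Let $x\in N_B\cap C_b$. If $ab\in E(H)$ and $x$ lies on $P_{ab}$, then the ends of $x$ in $M_a$ are the two neighbors of $x$ on $P_{ab}$. Otherwise $x$ is a loop at $a$. Let $r_a$ be the rank function of the cycle matroid of $M_a$. Then
\[
\sum_{a\in A}r_a(N_B)\le\sum_{a\in A}(|C_a|-1)=|N_A|\le|N_B|.
\]
Hence there is a minimal nonempty set $X\subseteq N_B$ with $\sum_a r_a(X)\le|X|$. Every proper subset $Y$ of $X$, including the empty one, satisfies $\sum_ar_a(Y)\ge|Y|$, and so its term in~\eqref{Eunion} is at least $|X|$. The minimum in~\eqref{Eunion} therefore equals $\sum_ar_a(X)$. Consequently, there are pairwise disjoint sets $F_a\subseteq X$ such that $F_a$ is a maximal forest of $M_a$ within $X$. In particular,
\begin{equation}\label{Espan}
\text{the ends in $M_a$ of each $x\in X$ lie in one component of $(C_a,F_a)$.}
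\end{equation}

Obtain $G'$ from $G-X$ by identifying the vertices of each component of each forest $(C_a,F_a)$. We name the resulting vertex after one of the identified vertices, choosing $a$ if it is among them. The vertices and the edges of such a component together form a connected set of vertices of $G$. These sets are pairwise disjoint because the $F_a$ are. Thus $G'$ is a rooted minor of $G$.

Only vertices of the same class have been identified, so $G'$ inherits a coloring $\fC'$ with transversal $T$. By~\eqref{Espan}, the two neighbors on $P_{ab}$ of any deleted vertex of $P_{ab}$ have been identified. Hence $P_{ab}$ turns into a two-colored $a$,$b$-walk in $G'$, and $H$ is a spanning subgraph of $H(G',\fC',T)$. Since $X\neq\emptyset$, induction shows that $H$ is a rooted minor of $G'$, and hence of $G$.
\end{proof}

\section{Two obstructions to property (*)}
\label{Sobs}

A \emph{theta graph} is the union of three internally disjoint paths with the same two ends. We call it \emph{skew} if exactly two of the paths have odd length. A theta graph contains a triangle if and only if two of its paths have lengths $1$ and $2$.

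The first obstruction, and the method of its proof, are essentially from~\cite{KPR}. The example for $K_7$ in~\cite{KM} is the case of lengths $2,3,3$. We include the short argument.

\begin{lemma}\label{Ltheta}
No triangle-free skew theta graph has property (*).
\end{lemma}

\begin{proof}
Let $K$ be such a graph and $n:=|V(K)|$. It consists of an odd cycle and an odd path joining two vertices of this cycle, so $K-v$ has a perfect matching for every vertex $v$. If $S$ is a nonempty anticlique, then taking $v\in N_K(S)$ shows that $|N_K(S)|>|S|$.

Let $Z(K)$ have vertices $x$ and $\bar x$ for $x\in V(K)$, and the edges of the paths $x\bar y\bar xy$ for $xy\in E(K)$. For the classes $\{x,\bar x\}$ and the transversal $V(K)$, the routing graph is $K$. Suppose that $(V_x)_{x\in V(K)}$ is a rooted $K$-certificate in $Z(K)$, and let $S:=\{x:|V_x|=1\}$. This is an anticlique of $K$. If $s\in S$ and $st\in E(K)$, then $V_t$ contains some $\bar u$ with $su\in E(K)$. Moreover $V_t\ne\{t,\bar u\}$, since otherwise $stu$ would be a triangle. So $|V_t|\ge3$, and
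\[
2n\ge\sum_x|V_x|\ge 2n-|S|+|N_K(S)|.
\]
It follows that $S=\emptyset$. Therefore $V_x=\{x,\overline{f(x)}\}$ for a permutation $f$ of $V(K)$ with $xf(x)\in E(K)$ for all $x$.

Let $xy\in E(K)$. As $K$ is triangle-free, neither $f(x)y$ nor $xf(y)$ is an edge, so the adjacency of $V_x$ and $V_y$ yields $f(x)f(y)\in E(K)$. Thus $f$ is an automorphism without fixed points. It exchanges the two vertices of degree $3$ and hence reverses the unique even path between them. But then it fixes the middle vertex of that path, a contradiction.
\end{proof}

Let $K_{3,n}^+$ arise from $K_{3,n}$ by adding one edge within the side of size $3$. The graph $Z(K_{3,n}^+)$ does contain the required certificate for $n\ge3$, by~\cite[Lemma~3]{KM}. So the second obstruction needs a different construction.

\begin{lemma}\label{L35}
$K_{3,5}^+$ does not have property (*).
\end{lemma}

\begin{proof}
We define a graph $G$ on $19$ vertices. Its classes are $\{i,x_i,y_i\}$ for $i\in\{1,2,3\}$ and $\{s,\bar s\}$ for $s\in\{a,b,c,d,e\}$, and $T:=\{1,2,3,a,b,c,d,e\}$. The edges are those of the path $1,x_2,x_1,2$ and those given by the following table.
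\[
\begin{array}{c|l|l}
s&\text{neighbors of }s&\text{neighbors of }\bar s\\\hline
a&x_1,\ y_3&x_1,\ y_3,\ 1,\ 3\\
b&y_2,\ y_3&y_2,\ y_3,\ 2,\ 3\\
c&y_1,\ y_2,\ y_3&y_1,\ y_2,\ y_3,\ 1,\ 2,\ 3\\
d&y_1,\ x_3&y_1,\ x_3,\ 1,\ 3\\
e&x_2,\ x_3&x_2,\ x_3,\ 2,\ 3
\end{array}
\]
The routing graph $H$ has the edges
\[
12,\ a1,\ a3,\ b2,\ b3,\ c1,\ c2,\ c3,\ d1,\ d3,\ e2,\ e3,
\]
so it is a subgraph of $K_{3,5}^+$. It suffices to show that $H$ is not a rooted minor of $G$.

Suppose that $(V_t)_{t\in T}$ is a rooted $H$-certificate. For each edge $st$ in the list above choose a path $R_{st}$ from $s$ to $t$ in $G[V_s\cup V_t]$. Its inner vertices are not in $T$. When we say that it \emph{starts with} certain vertices, we list its first inner vertices in order. Paths belonging to disjoint edges of $H$ are disjoint, and a common vertex of the paths of two edges at $t$ lies in $V_t$. We use these facts throughout, together with the following consequence.
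\begin{itemize}
\item[$(\dagger)$] Let $s\in\{a,b,d,e\}$ have the neighbors $i,j$ in $H$. If one of the two neighbors of $s$ in $G$ is outside $V_s\cup V_i\cup V_j$, then the other one is in $V_s$.
\end{itemize}

\textbf{Case 1.} Both $y_2$ and $y_3$ are in $V_1\cup V_2\cup V_3$.

The paths $R_{b2}$ and $R_{b3}$ show that one of $y_2,y_3$ is in $V_2$ and the other one is in $V_3$. So $R_{a1}$ starts with $x_1$, and $R_{c1}$ starts with $y_1$. Hence $R_{d3}$ starts with $x_3$, and then $R_{e2}$ starts with $x_2$. The disjoint paths $R_{a1}$ and $R_{e2}$ must continue with $\bar a$ and $\bar e$, respectively. Therefore $R_{d3}$ continues with $\bar d$, and $R_{c1}$ with $\bar c$. Now $\bar a,\bar c\notin V_2\cup V_3$. Each of $y_2,y_3$ needs a neighbor in its own bag, and for both the only candidate is $\bar b$, a contradiction.

\smallskip
\textbf{Case 2.} One of $y_2,y_3$ is in $V_c$.

By $(\dagger)$, the other one is in $V_b$, and $x_1\in V_a$. Thus $R_{12}$ contains neither $x_1$ nor $\bar b$, and its last inner vertex is $\bar c$ or $\bar e$. If it is $\bar e$, then $R_{e3}$ starts with $x_3,\bar d$, so that $R_{d1}$ starts with $y_1,\bar c$. In either event, $\bar c\in V_1\cup V_2\cup V_d$.

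Assume first that $\bar c\in V_2$. Then $R_{c1}$ starts with $y_1,\bar d$ or with $y_3,\bar a$. In the former case, $R_{d3}$ starts with $x_3,\bar e$, so $R_{e2}$ starts with $x_2$ and cannot continue. In the latter case, $R_{a3}$ starts with $x_1,x_2,\bar e$, so $R_{e2}$ starts with $x_3,\bar d,y_1$, and no neighbor of $d$ is left for $R_{d1}$.

Hence $\bar c\in V_1\cup V_d$. The path $R_{c2}$ does not start with $y_1$, for it would continue with $\bar d,x_3$ and again block $R_{d1}$. Since $x_1\in V_a$, neither $R_{b2}$ nor $R_{c2}$ contains $\bar a$. So both contain $\bar b$, and $\bar b\in V_2$. Now neither $R_{b3}$ nor $R_{c3}$ can pass through $y_2$. Thus $R_{b3}$ starts with $y_3,\bar a$. In particular $y_3\in V_b$, and $R_{c3}$ starts with $y_1$. Next, $R_{a1}$ starts with $x_1,x_2$, and so $R_{e2}$ starts with $x_3$. Once more no neighbor of $d$ is left for $R_{d1}$, a contradiction.

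\smallskip
\textbf{Case 3.} Neither of $y_2,y_3$ is in $V_c$, and at most one is in $V_1\cup V_2\cup V_3$.

At least two of $R_{c1},R_{c2},R_{c3}$ start with $y_1$, so $y_1\in V_c$. By $(\dagger)$ we get $x_3\in V_d$ and $x_2\in V_e$. Hence $R_{d1}$ starts with $x_3,\bar d$, and $\bar d\in V_d\cup V_1$.

We claim that $\bar c\in V_c$. If $y_3\in V_a$, then $y_2\in V_b$ by $(\dagger)$, so both $R_{c2}$ and $R_{c3}$ start with $y_1,\bar c$. If $y_3\notin V_a$, then $x_1\in V_a\cup V_1\cup V_3$ by $(\dagger)$. In this case $R_{e2}$ starts with $x_2,\bar e$, and $R_{d3}$ starts with $x_3,\bar d$. Thus $\bar d\in V_d$, and two of the paths from $c$ start with $y_1,\bar c$. This proves the claim.

The path $R_{12}$ avoids $\bar c,x_2,y_1,x_3$, hence also $\bar d$, and so it starts with $\bar a$. Therefore $R_{a3}$ cannot pass through $x_1$, and it starts with $y_3,\bar b$. But then $R_{b2}$ starts with $y_2$ and cannot continue, a contradiction.
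\end{proof}

\section{The \boldmath$3$-connected graphs with property (*)}
\label{Smain}

We now show that the two obstructions suffice. An \emph{ear} of a cycle $C$ is a path with two distinct ends on $C$ and with no edge and no inner vertex in $C$. A \emph{fan} from a vertex $u$ to a subgraph $W$ not containing $u$ is a set of $u$,$W$-paths which are disjoint except for $u$. We use Perfect's form of Menger's Theorem~\cite{Perfect}: in a $3$-connected graph, if $|V(W)|\ge3$ and some fan of two paths from $u$ to $W$ ends in $w,w'$, then there is a fan of three paths from $u$ to $W$ whose ends include $w$ and $w'$.

\begin{lemma}\label{Lstructure}
Let $K$ be a $3$-connected nonbipartite graph on at least seven vertices which contains no triangle-free skew theta graph. Then some set of three vertices meets all edges of $K$.
\end{lemma}

\begin{proof}
Call a cycle \emph{long} if its length is odd and at least $5$.

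\begin{cl}\label{Cparity}
Let $C$ be a long cycle of $K$.
\begin{itemize}
\item[(i)] Every odd ear of $C$ is a single edge whose ends have distance $2$ on $C$.
\item[(ii)] Every odd cycle has at least two vertices on $C$.
\item[(iii)] For each $v\notin V(C)$, the lengths of all $v$,$C$-paths have the same parity.
\end{itemize}
\end{cl}

\begin{smallproof}
An odd ear forms a skew theta graph with $C$. This graph contains a triangle, which gives (i).

Suppose that an odd cycle $D$ has at most one vertex on $C$. There are two disjoint $D$,$C$-paths, where we take one of them to be the common vertex if it exists. Together with the two arcs of $D$ between their ends, they form two ears of $C$ of different parity. Both ears have an inner vertex, contrary to (i). This proves (ii).

Finally, contract $V(C)$ to a single vertex and discard loops. An odd cycle in the resulting graph would come from an odd ear of length at least $3$, or from an odd cycle with at most one vertex on $C$. So the resulting graph is bipartite, and (iii) follows.
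\end{smallproof}

\begin{cl}\label{Ccover}
If $C$ is a long cycle, then $K-V(C)$ has no edge.
\end{cl}

\begin{smallproof}
Otherwise $K-V(C)$ has an edge $vw$ such that $v$ has a neighbor on $C$. Take a fan $P_x,P_y,P_z$ from $w$ to $C$ with ends $x,y,z$. By Claim~\ref{Cparity}(iii), all three paths are even. Their ends cut $C$ into three arcs. If all arcs are odd, then omitting the arc between $y$ and $z$ leaves a theta graph with ends $w,x$ which has one even path and two odd paths of length at least $3$. This is excluded. So exactly one arc is odd, say the one between $x$ and $y$. Together with $P_x$ and $P_y$ it forms a long cycle $C'$.

Let $W:=C\cup C'$, and let $u$ be the neighbor of $z$ on $P_z$. The two subpaths of $P_z$ from $u$ to $z$ and to $w$ are odd, and they form a fan from $u$ to $W$. Hence there is a fan $Q_z,Q_w,Q$ from $u$ to $W$ with ends $z,w,q$. All three of its paths are odd, by Claim~\ref{Cparity}(iii) applied to $C$ and to $C'$.

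The graph $W$ consists of one odd $x$,$y$-path and four even paths joining $\{z,w\}$ to $\{x,y\}$. So we may exchange $(C,z)$ with $(C',w)$, and also $x$ with $y$. We may therefore assume that $q$ is on $C$, but not on the even arc between $z$ and $y$. Then $q$ is an inner vertex of the odd $z$,$y$-path $P$ in $C$. The three $u$,$q$-paths
\[
Q,\qquad Q_z\cup zPq,\qquad Q_w\cup P_y\cup yPq
\]
form a theta graph. It is skew, because $Q$ is odd and the lengths of the other two paths have an odd sum. So it contains a triangle. The third path has length at least $4$, hence the triangle is $uzq$, and $q$ is the neighbor of $z$ on $P$. As the arc between $z$ and $x$ is even, $q\neq x$. Thus the triangle is disjoint from $C'$, contrary to Claim~\ref{Cparity}(ii).
\end{smallproof}

Suppose first that $K$ has no long cycle. Then it has a triangle $D$. By $2$-connectivity, an edge of $K-V(D)$ would lie on an ear of $D$ of length at least $3$, and this ear would form a long cycle with one of the two arcs of $D$. So $V(D)$ meets all edges, as required.

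Now let $C=c_0c_1\dots c_{\ell-1}$ be a shortest long cycle. Suppose that $V(C)=V(K)$. Then $\ell\ge7$, and every vertex is incident with a chord. By Claim~\ref{Cparity}(i) we may assume that $c_0c_2$ is a chord, and so is one of $c_2c_4$, $c_4c_6$. Using both chords we get a long cycle of length $\ell-2$, a contradiction. Hence there is a vertex $v\notin V(C)$. All its neighbors are on $C$ by Claim~\ref{Ccover}.

We can choose $C$ and $v$ such that $N(v)$ is not a set of three consecutive vertices of $C$. Indeed, suppose that $N(v)=\{c_0,c_1,c_2\}$. Replacing $c_1$ by $v$ gives another shortest long cycle. The vertex $c_1$ is outside this cycle and has a neighbor other than $c_0,v,c_2$, since $\{c_0,c_2\}$ does not separate $K$. So the new cycle and $c_1$ are as desired.

Any two neighbors of $v$ have distance at most $2$ on $C$. Otherwise the odd arc between them would have length between $3$ and $\ell-4$, and would form a shorter long cycle with $v$. For $\ell\ge7$ this would force $N(v)$ to consist of three consecutive vertices. So $\ell=5$, and we may assume that $v$ is adjacent to all of $S:=\{c_0,c_2,c_3\}$.

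Replacing either $c_1$ or $c_4$ by $v$ in $C$ gives a long cycle. By Claim~\ref{Ccover}, no vertex $v'\notin V(C)\cup\{v\}$ is adjacent to $c_1$ or $c_4$, and so $N(v')=S$. Such a vertex $v'$ exists, and exchanging the roles of $v$ and $v'$ gives $N(v)=S$. Finally, Claim~\ref{Ccover} applied to the cycle $c_0vc_2c_3v'$ shows that $c_1c_4\notin E(K)$. Hence $S$ meets all edges.
\end{proof}

\begin{theorem}\label{Tmain}
A $3$-connected graph on at least eight vertices has property (*) if and only if it is bipartite. The same holds on seven vertices, with the possible exception of the three graphs obtained from $K_{3,4}$ by adding edges within the side of size $3$.
\end{theorem}

\begin{proof}
Bipartite graphs have property (*) by Theorem~\ref{Tbip}. Conversely, let $K$ be a $3$-connected nonbipartite graph on $n\ge7$ vertices with property (*). All its subgraphs have property (*), so by Lemmas~\ref{Ltheta} and~\ref{Lstructure} some set $S$ of three vertices meets all edges. Every other vertex has degree at least $3$ and is therefore adjacent to all of $S$. As $K$ is not bipartite, $S$ spans an edge. Thus $K$ arises from $K_{3,n-3}$ by adding at least one edge within $S$, and Lemma~\ref{L35} gives $n=7$.
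\end{proof}

\section{Kempe chains and large clique minors}
\label{Shalf}

For complete routing graphs, Theorem~\ref{Tbip} yields a clique minor on more than half of the transversal. To see that little more is possible, we modify $Z(K_k)$. Each vertex $\bar x$ is split into many vertices, and the paths are distributed among them at random.

\begin{theorem}\label{Thalf}
\leavevmode
\begin{itemize}
\item[(i)] Let $H(G,\fC,T)$ be complete and $k:=|T|\geq 2$. Then $G$ has a rooted $K_S$-certificate for every $S\subseteq T$ with $|S|=\lfloor k/2\rfloor+1$.
\item[(ii)] For every $\varepsilon>0$ and all sufficiently large $k$, there is a graph $G$ with a coloring $\fC$ of order $k$ and a transversal $T$ such that $H(G,\fC,T)$ is complete and every clique minor of $G$ has order less than $(\frac12+\varepsilon)k$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $m:=\lfloor k/2\rfloor$ and $S=\{s_0,\dots,s_m\}$. Apply Theorem~\ref{Tbip} to the complete bipartite graph between $\{s_1,\dots,s_m\}$ and the rest of $T$, and let $(V_t)_{t\in T}$ be the resulting certificate. Choose distinct $t_2,\dots,t_m\in T\setminus S$. The sets $V_{s_0}$, $V_{s_1}$, and $V_{s_i}\cup V_{t_i}$ for $2\le i\le m$ form a rooted $K_S$-certificate.

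(ii) Fix an integer $r\ge\max\{2,1/\varepsilon\}$. The classes of $G$ are $\{t_a\}\cup L_a$ for $a\in\{1,\dots,k\}$, where $|L_a|=r$, and $T:=\{t_1,\dots,t_k\}$. So $G$ has $n=(r+1)k$ vertices. For each ordered pair $(a,b)$ with $a\ne b$, choose $x_{ab}\in L_a$ uniformly and independently at random. The edges between the classes of $t_a$ and $t_b$ are those of the path
\[
t_a\,x_{ba}\,x_{ab}\,t_b.
\]
The routing graph is complete for every outcome. Moreover, no vertex has two neighbors in the anticlique $L_a$. Hence a connected set containing $L_a$ has at least $2r$ vertices.

Call a nonempty vertex set \emph{small} if it has fewer than $2r$ vertices and contains no $L_a$ as a subset. Call two sets \emph{separated} if no class meets both. Neither notion depends on the random choices.

Let $X,Y$ be separated small sets. They are nonadjacent provided that $x_{ab}\notin X$ and $x_{ba}\notin Y$ whenever $X$ meets the class of $t_a$ and $Y$ meets the class of $t_b$. These are at most $8r^2$ independent conditions, each of probability at least $1/r$. So $X$ and $Y$ are nonadjacent with probability at least $p:=r^{-8r^2}$.

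Put $q:=\lceil\sqrt k\,\rceil$. For $q$ pairwise separated small sets, the $\binom q2$ adjacencies depend on disjoint sets of random choices. There are at most $n^{2r}$ small sets. Thus the probability that some $q$ pairwise separated small sets are pairwise adjacent is at most
\[
n^{2rq}(1-p)^{\binom q2}\le\exp\Big(2rq\ln n-p\binom q2\Big),
\]
which is less than $1$ for large $k$. Fix an outcome without such a family.

Consider any certificate of a complete graph in $G$. At most $n/(2r)$ of its bags have $2r$ or more vertices. All other bags are small, as they are connected. A small bag meets fewer than $2r$ classes, each of which has at most $r$ vertices outside this bag. So it is separated from all but fewer than $2r^2$ of the other bags. From $2r^2q$ small bags we could therefore greedily select $q$ pairwise separated ones, which is impossible. Hence the number of bags is less than
\[
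\frac{(r+1)k}{2r}+2r^2q\le\Big(\frac12+\frac\varepsilon2\Big)k+2r^2\lceil\sqrt k\,\rceil,
\]
and this is less than $(\frac12+\varepsilon)k$ for large $k$.
\end{proof}

\section{Kempe colorings of order \boldmath$5$}
\label{Sfive}

We need the following special case of~\cite[Theorem~3]{Dvorak}. Its hypothesis on neighborhoods implies the condition called \emph{$4$-light} there.

\begin{theorem}[Dvo\v{r}\'ak]\label{TDvorak}
Let $X$ be a set of five vertices of a graph $G$ with $|E(G)|\ge4|V(G)|-10$. Suppose that every nonempty set $Y\subseteq V(G)\setminus X$ has at least five neighbors outside $Y$. Then $G$ has a rooted $K_X$-certificate.
\end{theorem}

A Kempe coloring of order $5$ guarantees exactly this number of edges, but it allows separators of order $4$. We remove them by means of property (*) for four vertices.

\begin{theorem}\label{Tfive}
If $G$ has a Kempe coloring of order $5$, then $G$ has a rooted $K_X$-certificate for every set $X$ of five vertices.
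\end{theorem}

\begin{proof}
We use induction on $|V(G)|$. Any two classes $A,B$ span at least $|A|+|B|-1$ edges. Summing over the ten pairs gives $|E(G)|\ge4|V(G)|-10$. By Theorem~\ref{TDvorak} we may assume that there is a nonempty $Y\subseteq V(G)\setminus X$ whose set $S$ of neighbors outside $Y$ has at most four elements. The set $Z:=V(G)\setminus(Y\cup S)$ contains a vertex of $X$, so it is nonempty.

Every vertex has a neighbor in each class other than its own. Hence a class disjoint from $S$ meets both $Y$ and $Z$. Two such classes would induce a disconnected graph. It follows that exactly one class $C$ is disjoint from $S$, and that $S$ is a transversal of the other four classes.

Let $F$ be the routing graph of $G[(Y\cup S)\setminus C]$ with respect to the inherited coloring and the transversal $S$. As graphs on four vertices have property (*), there is a rooted $F$-certificate in $G[Y\cup S]$. Therefore $G':=(G-Y)\cup F$ is a rooted minor of $G$.

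All five classes meet $V(G')$, and they induce a coloring of $G'$. Consider a two-colored path of $G$ with both ends in $V(G')$. If it meets $Y$, then it enters and leaves $Y$ through the two vertices of $S$ having its two colors. These vertices are adjacent in $F$, so the part between them can be replaced by an edge of $G'$. Thus the coloring of $G'$ is a Kempe coloring. By induction, $K_X$ is a rooted minor of $G'$, and hence of $G$.
\end{proof}

For Kempe colorings of arbitrary order we obtain the following.

\begin{corollary}
Let $T$ be a transversal of a Kempe coloring of $G$. If every component of the complement of $G[T]$ is bipartite or has at most five vertices, then $G$ has a rooted $K_T$-certificate.
\end{corollary}

\begin{proof}
Let $H$ be such a component. The classes meeting $V(H)$ form a Kempe coloring of the subgraph which they induce. This subgraph has a rooted $H$-certificate by Theorem~\ref{Tbip}, by Theorem~\ref{Tfive}, or by property (*) for at most four vertices. The certificates of distinct components use distinct classes, and the edges of $G[T]$ supply all remaining adjacencies.
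\end{proof}

\section{Concluding Remarks}

Theorem~\ref{Tmain} leaves finitely many $3$-connected graphs undecided: the nonbipartite ones on five or six vertices, and three graphs on seven vertices. The most interesting of these are $K_5$ and $K_6$. The proof of Theorem~\ref{Tfive} does not extend to property (*) for $K_5$. The union of ten two-colored paths between five roots can be $4$-regular, and it then has only about half of the edges which Theorem~\ref{TDvorak} requires.

The colorings constructed for Theorem~\ref{Thalf}(ii) are not Kempe colorings. For Kempe colorings of large order $k$, the order of the clique minor that can be guaranteed is at least $k/2$ and at most $\frac23k+o(k)$~\cite{BKT,BHLN}, and we do not know the right constant. The smallest order for which we cannot answer Kriesell's question is $6$.

\end{document}
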